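\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Wr}[1]{W_{\mathrm{depth}\leq #1}}
\newcommand{\Wd}[1]{W_{\mathrm{diam}\leq #1}}
\newcommand{\sref}[1]{\S\,\ref{#1}}

\begin{document}

\title{A short proof of the sharp threshold for\\
minimum bounded-depth and bounded-diameter\\
spanning trees in random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the edges of the complete graph on $n$ vertices independent exponential
weights. Angel, Flaxman and Wilson showed that the lightest spanning tree of
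depth at most $k$ has weight tending to $\zeta(3)$ when
$k-\log_2\log n\to\infty$, and weight $\exp(2^{\Delta+O(1)})$ when
$k=\log_2\log n-\Delta$ with $\Delta\geq0$. We give a short proof. Above the
threshold, we connect every $D$th level of the minimum spanning tree to a small
shallow tree, and average over the $D$ ways of doing so. Below the threshold, we
give each level a price, chosen so that the lower bounds on the weights of the
levels telescope. The same two arguments recover their exact asymptotics for
Steiner trees. They also show that, with $m$ terminals, depth
$\log_2\log n+\omega(\log(en/m))$ suffices to match the weight of the
unconstrained Steiner tree.
\end{abstract}

\section{Introduction}

The minimum spanning tree of a randomly weighted complete graph is light but
very deep. Angel, Flaxman and Wilson \cite{AFW} discovered that the depth can be
brought down to about $\log_2\log n$ at almost no cost, and that going lower
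quickly becomes very expensive. We give a simpler proof of their theorem, with
one new step on each side of the threshold.

\subsection{Definitions}

The edges of the complete graph $K_n$, with vertex set $V$, carry i.i.d.\
nonnegative weights. These are $\Exp(1)$ variables unless we say otherwise. A
weight distribution has \emph{density $1$ at $0$} if $\Pr[w\leq x]=x+o(x)$ as
$x\downarrow0$. We write $\wt(T)$ for the total weight of a tree $T$. For a set
or tree $A$, we write $w(v,A)$ for the weight of the lightest edge from $v$ to
$A$, with $w(v,A)=0$ if $v\in A$. Distances in trees count edges.

Fix a set $U$ of $m$ \emph{terminals}, one of which is the \emph{root} $r$. Let
$W$ be the least weight of a tree containing $U$. Let $\Wr{k}$ be the least
weight of such a tree with all its vertices within distance $k$ of $r$, and
$\Wd{d}$ the least weight of such a tree with diameter at most $d$. Then
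\begin{equation}\label{order}
 W\leq\Wd{2k}\leq\Wr{k}.
\end{equation}
For $m=n$ these are spanning tree problems, and in general they are Steiner tree
problems. By taking the middle of a longest path, one sees that a tree of
diameter at most $2k$ has depth at most $k$ from some vertex, and a tree of
diameter at most $2k+1$ has depth at most $k$ from some vertex or edge.

All limits are as $n\to\infty$, and w.h.p.\ means with probability tending
to~$1$.

\subsection{The MST on random graphs}

Frieze \cite{Frieze} proved that, for $m=n$ and $\Exp(1)$ weights,
\begin{equation}\label{frieze}
 W\to\zeta(3)=1.202\ldots\qquad\text{in probability and in expectation.}
\end{equation}
Like \cite{AFW}, we take this as given. It is the only result on random trees
that we quote in the proofs. The minimum spanning tree (MST) itself has diameter
of order $n^{1/3}$ \cite{ABR}, far larger than the bounds in the main theorem
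of~\cite{AFW}.

\begin{theorem}\label{main}
Let $m=n$, and let the weights be $\Exp(1)$.
\begin{enumerate}
\item[(a)] If $k-\log_2\log n\to\infty$, then $\Wr{k}$ and $\Wd{2k}$ tend to
$\zeta(3)$ in probability and in expectation.
\item[(b)] There is an absolute constant $C$ such that, if
$1\leq k=\log_2\log n-\Delta$ with $\Delta=\Delta(n)\geq0$, then w.h.p.
\[
 \exp(2^{\Delta-C})\leq\Wd{2k}\leq\Wr{k}\leq\exp(2^{\Delta+C}).
\]
For large $n$ the expectations satisfy the same bounds.
\end{enumerate}
\end{theorem}

Two companion theorems in \cite{AFW} concern Steiner trees and general weight
distributions. We prove these as well, the first in a stronger form.

\begin{theorem}\label{deep}
Let the weights have density $1$ at $0$, let $2\leq m\leq n$, and let
$k\geq\log_2\log n+\omega(\log(en/m))$. Then $\Wr{k}/W$ and $\Wd{2k}/W$ tend to
$1$ in probability. If the weights have finite mean, then the expectations of
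these ratios tend to $1$, and so do the ratios of the expectations.
\end{theorem}

\begin{remark}
The hypothesis in \cite{AFW} is
$k\geq\log_2\log n+\omega(n/(m\log(en/m)))$. It implies ours, because
$\log^2(ex)=O(x)$ for $x\geq1$.
\end{remark}

\begin{theorem}\label{shallow}
Let the weights have density $1$ at $0$, let $m=n^{1-o(1)}$, and let
$2\leq k\leq\log_2\log n-\log_2\log(en/m)-\omega(1)$. For $\rho\in\{1,2\}$ put
\[
 \Phi_\rho=(1-2^{-k})\sqrt{\frac{8m}{n}}
 \left(\frac{\sqrt{2mn}}{\rho\,2^k}\right)^{\frac1{2^k-1}}.
\]
Then $\Wr{k}/\Phi_1$, $\Wd{2k}/\Phi_1$ and $\Wd{2k+1}/\Phi_2$ tend to $1$ in
probability, and also in expectation if the weights have finite mean. For
$\Exp(1)$ weights, $k=1$ is allowed as well.
\end{theorem}

\subsection{Earlier work and related methods}

Finding an optimal bounded-diameter spanning tree is NP-hard \cite{GJ}, and
\cite{AFW} surveys the algorithms that have been proposed. For random weights,
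the unconstrained Steiner tree with $m=o(n)$ was studied by Bollob\'as,
Gamarnik, Riordan and Sudakov \cite{BGRS}. The worst choice of a fixed number of
terminals was studied by Janson \cite{Janson} and by Davidson and Ganesh
\cite{DG}. Our Lemma~\ref{everyset} is a cruder bound of that kind, valid for
any number of terminals and with control of the depth.

The only earlier proof of Theorem~\ref{main} that we know is the one in
\cite{AFW}. From it we take the greedy tree and its level sizes, the plan of
reconnecting the MST through a greedy tree, and the use of a union bound over
the possible sets of parents. Everything we need about these is proved below.

The two devices that we add are familiar in optimization. Choosing the best
residue class of levels is the shifting technique of Baker \cite{Baker} and of
Hochbaum and Maass \cite{HM}, and such classes serve as distance-dominating sets
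in \cite{KP}. Prices are a form of weak duality, as used for facility location
by Erlenkotter \cite{Erlenkotter}. Frieze and Tkocz \cite{FT} applied Lagrangian
duality to random spanning trees with a cost constraint.

\subsection{Proof strategy}

The whole proof of Theorem~\ref{main} is in \sref{greedy}--\sref{lower}. For
that theorem the reader may set the parameters $\rho=1$ and $\delta=1/2$
throughout.

In \sref{greedy} we estimate the weight of a greedy tree, which gives the upper
bound in part~(b). For part~(a), the proof in \cite{AFW} represents each weight
as the minimum of two independent weights. It slices the MST for the first
weights into clusters, and uses the second weights for a new greedy construction
on the clusters. In \sref{shift} we replace these steps by the deterministic
inequality~\eqref{shifted}. That inequality holds for any two trees, so their
dependence does not matter.

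The longest part of \cite{AFW} is the lower bound. There the weight is bounded
by a discontinuous function of the level sizes, and the minimizers of that
function are analyzed. In \sref{lower} we use a bound that is \emph{linear} in
the level sizes. The intermediate sizes cancel, and nothing is left to optimize.

In \sref{steiner} the same tools give Theorems~\ref{deep} and~\ref{shallow}, and
\sref{other} treats general weight distributions.

\section{Greedy tree}\label{greedy}

Throughout, $\xi_1,\xi_2,\dots$ are independent $\Exp(1)$ variables. Since
$\E e^{\xi_1/2}=2$,
\begin{equation}\label{tail}
 \Pr[\xi_1+\dots+\xi_b>x]\leq2^be^{-x/2}.
\end{equation}

\subsection{Construction}

The parameters are a real number $N\geq1$, a depth $j\geq0$, and a root size
$\rho\in\{1,2\}$. Put $\lambda_i=\rho\,2^iN^{1-2^{-i}}$, so that
\begin{equation}\label{sizes}
 \lambda_0=\rho,\qquad
 \frac{\lambda_i}{\lambda_{i-1}}=2N^{2^{-i}},\qquad
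 \frac{\lambda_i^2}{2\lambda_{i-1}}=\rho\,2^iN.
\end{equation}
We assume that $\lambda_j\leq n/6$, and let $\ell_i=\lceil\lambda_i\rceil$.
Level $L_0$ is the root $r$ if $\rho=1$, and consists of the ends of a fixed
edge at $r$ if $\rho=2$. For $i=1,\dots,j$, level $L_i$ consists of the $\ell_i$
unused vertices $v$ with the smallest $w(v,L_{i-1})$, each joined to $L_{i-1}$
by its lightest edge. Call the resulting tree $S$. It has at most
$2\lambda_j+j\leq3\lambda_j$ vertices, so at least $n'=n-3\lambda_j\geq n/2$
vertices are never used.

\subsection{Weight}

\begin{lemma}\label{greedyweight}
The greedy tree $S$ has the following properties.
\begin{enumerate}
\item[(a)] $\E\wt(S)\leq\rho-1+(1+N^{-1/2})^2\,\rho\,(2^{j+1}-2)N/n'$.
\item[(b)] Except with probability $j(2/e)^{\sqrt N}$, for all $1\leq i\leq j$
the edges from $L_i$ to $L_{i-1}$ weigh at most $16N^{2^{-i}}/n$ each, and at
most $32\rho\,2^iN/n$ in total.
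\item[(c)] Given $S$, the variables $\lambda_jw(v,S)$, $v\in V$, are dominated
by independent $\Exp(1)$ variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Step $i$ is the first to inspect the edges from $L_{i-1}$ to the unused
vertices. Given the earlier steps, the values $w(v,L_{i-1})$ for unused $v$ are
therefore independent exponentials of rate $\ell_{i-1}$. The same observation
for $L_j$ gives~(c).

By lack of memory, the gaps between the successive smallest values are
independent exponentials, and the first $\ell_i$ gaps have rate at least
$n'\lambda_{i-1}$. So the $h$th lightest edge chosen at step $i$ weighs at most
$(\xi_1+\dots+\xi_h)/(n'\lambda_{i-1})$. Summing over $h$, the expected cost of
step $i$ is at most
\[
 \frac{\ell_i(\ell_i+1)}{2n'\lambda_{i-1}}
 \leq\Big(1+\frac2{\lambda_i}\Big)^2\frac{\rho\,2^iN}{n'}.
\]
Since $\lambda_i\geq2\sqrt N$, this gives (a); the term $\rho-1$ pays for the
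root edge. By \eqref{tail}, the heaviest edge chosen at step $i$ exceeds
$2\ell_i/(n'\lambda_{i-1})$ with probability at most $(2/e)^{\ell_i}$. Now (b)
follows from \eqref{sizes}, $\ell_i\leq2\lambda_i$ and $n'\geq n/2$.
\end{proof}

\subsection{Bounded-depth trees}

Both upper bounds in Theorem~\ref{main} use the same choice of parameters. Let
$n$ be large, $j\leq\lceil\log_2\log n\rceil$ and $n^{-1/2}\leq\eps\leq1/6$.
Take $\rho=1$ and $N=\eps n/2^j$. Then
$\eps n^{1-2^{-j}}\leq\lambda_j\leq\eps n$, and Lemma~\ref{greedyweight} gives
\begin{equation}\label{core}
 \E\wt(S)\leq16\eps,\qquad
 \E\sum_{v\in V}w(v,S)\leq\frac{n^{2^{-j}}}{\eps}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(b), upper bound]
Take $j=k-1$ and $\eps=1/6$, and join every other vertex to $S$ by its lightest
edge. Since $n^{2^{-j}}=\exp(2^{\Delta+1})$, the expected weight of this
spanning tree is at most $3+6\exp(2^{\Delta+1})$. By
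Lemma~\ref{greedyweight}(b),(c) and \eqref{tail}, its weight is w.h.p.\ at most
$11+2n/\lambda_j\leq11+12\exp(2^{\Delta+1})$. Both bounds are less than
$\exp(2^{\Delta+3})$.
\end{proof}

\section{Shifted tree}\label{shift}

Given a tree $T$ containing $r$ and an integer $D\geq1$, divide the vertices of
$T$ into $D$ \emph{classes} according to their distance from $r$ modulo $D$.

\begin{lemma}\label{classes}
If a tree $S'$ has depth at most $j$ from $r$ and contains one of the classes,
then $S'\cup T$ has a spanning tree of depth at most $j+D-1$ from $r$.
\end{lemma}

\begin{proof}
Walking in $T$ towards $r$, we meet either $r$ or the given class within $D-1$
steps. From there $S'$ leads to $r$ within $j$ steps. Take a breadth-first
search tree of $S'\cup T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $j=\lceil\log_2\log n\rceil$ and $D=k-j\to\infty$. We may assume $D\leq n$,
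since otherwise the depth bound is vacuous. Let $T$ be the MST, and let $S$ be
any tree of depth at most $j$ from $r$. The classes of $T$ partition $V$, so one
of them, $H$, satisfies
$\sum_{v\in H}w(v,S)\leq\frac1D\sum_{v\in V}w(v,S)$. Joining the vertices of $H$
to $S$ by their lightest edges gives a tree $S'$ of depth at most $j+1$. By
Lemma~\ref{classes},
\begin{equation}\label{shifted}
 \Wr{k}\leq W+\wt(S)+\frac1D\sum_{v\in V}w(v,S).
\end{equation}
Take $S$ as in \eqref{core} with $\eps=D^{-1/2}$. Since $n^{2^{-j}}\leq e$, we
get
\begin{equation}\label{rate}
 \E[\Wr{k}-W]\leq16\eps+\frac{e}{\eps D}\leq\frac{19}{\sqrt D}\to0.
\end{equation}
Together with \eqref{order} and \eqref{frieze}, this proves the claim.
\end{proof}

\section{MST lower bounds}\label{lower}

\subsection{Prices}

Suppose that we are paid a price $t>0$ for each vertex that we join to a set
$A$, and must pay for the edges ourselves. Our profit is at most
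\[
 Y(A,t)=\sum_{v\in V}\big(t-w(v,A)\big)_+ .
\]
The next lemma says that, however $A$ is chosen, each of its vertices is worth
little more than $nt^2/2$. Fix $0<\delta\leq1/2$, and put $\beta=1/2+\delta$.

\begin{lemma}\label{profit}
For each $t>0$, with probability at least $1-1/n$ every nonempty $A\subseteq V$
satisfies
\[
 Y(A,t)\leq\beta nt^2|A|+\eta(t),\qquad\text{where}\quad
 \eta(t)=\frac t\delta\big(ne^{1-\delta^2nt/2}+\log n\big).
\]
\end{lemma}

\begin{proof}
Fix $A$. The terms of $Y(A,t)/t$ with $v\in A$ equal $1$. The other terms are
independent, lie in $[0,1]$, and have mean
$\frac1t\int_0^t\Pr[w(v,A)\leq x]\,dx\leq|A|t/2$. For $0\leq y\leq1$ we have
$e^{\delta y}\leq1+(e^\delta-1)y$, and $e^\delta-1<\delta+\delta^2$. Hence
\[
 \E e^{\delta Y(A,t)/t}\leq\exp\big(\delta|A|+(\delta+\delta^2)nt|A|/2\big).
\]
So $Z_A=\exp\big(\delta Y(A,t)/t-\delta\beta nt|A|\big)$ has mean at most
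$q^{|A|}$, where $q=e^{1-\delta^2nt/2}$. Thus
$\E\sum_AZ_A\leq(1+q)^n\leq e^{nq}$. By Markov's inequality, with probability at
least $1-1/n$ every $Z_A$ is at most $ne^{nq}$. Take logarithms.
\end{proof}

\subsection{Telescoping}

If vertices at level $i$ have price $t_i$, the lemma suggests the price
$\beta nt_i^2$ for level $i-1$. This repeated squaring is the source of the
threshold $\log_2\log n$.

\begin{proposition}\label{telescope}
Let $j\geq1$, $\rho\in\{1,2\}$ and $\exp(2^j)\leq N\leq n^{3/2}$. There is a
constant $C_\delta$, depending only on $\delta$, such that w.h.p.\ every tree
$T$ of depth at most $j$ from a set of at most $\rho$ of its vertices satisfies
\[
 \wt(T)\geq\frac{N^{2^{-j}}|V(T)|-\rho N}{\beta n}-C_\delta .
\]
\end{proposition}

\begin{proof}
Put $t_i=N^{2^{-i}}/(\beta n)$, so that $t_{i-1}=\beta nt_i^2$. Since
$j=O(\log\log n)$, w.h.p.\ the conclusion of Lemma~\ref{profit} holds for all of
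$t_1,\dots,t_j$. Let $A_i$ be the set of vertices of $T$ at depth at most $i$.
The edges of $T$ between depths $i-1$ and $i$ have total weight at least
\[
 \sum_{v\in A_i}w(v,A_{i-1})
 \;\geq\;t_i|A_i|-Y(A_{i-1},t_i)
 \;\geq\;t_i|A_i|-t_{i-1}|A_{i-1}|-\eta(t_i).
\]
Summing over $i=1,\dots,j$ gives
$\wt(T)\geq t_j|V(T)|-t_0\rho-\sum_{i=1}^j\eta(t_i)$. Finally,
$\eta(t)=O(1/(nt)+t\log n)$ with a constant depending on $\delta$. For
$1\leq i\leq j$ we have $nt_i\geq\exp(2^{j-i})$ and $t_i\leq2n^{-1/4}$, so the
sum of the $\eta(t_i)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b), lower bound]
Apply Proposition~\ref{telescope} with $\delta=1/2$, $\rho=1$, $j=k$ and $N=n$.
A tree of diameter at most $2k$ has depth at most $k$ from its centre, so
w.h.p.
\[
 \Wd{2k}\geq n^{2^{-k}}-1-C_{1/2}=\exp(2^\Delta)-1-C_{1/2}.
\]
This suffices when $\Delta$ exceeds a suitable absolute constant. For smaller
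$\Delta$, use $\Wd{2k}\geq W\geq1.2$, which holds w.h.p.\ by \eqref{frieze}, and
take $C$ large. Passing to expectations loses only a factor $1-o(1)$, which is
absorbed by increasing $C$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Steiner trees}\label{steiner}

\subsection{Small depth}

The prices are already accurate enough to give the constant in
Theorem~\ref{shallow}, provided that the last level is treated separately.

\begin{proof}[Proof of Theorem~\ref{shallow} for exponential weights]
First let $k\geq2$. Choose $N$ so that $\lambda_k=\sqrt{2mn}$, and write
$\lambda=\lambda_{k-1}$ and $u=m/\lambda$. By \eqref{sizes},
\begin{equation}\label{u}
 u=\frac{\rho\,2^kN}{n}=\sqrt{\frac{2m}n}\,N^{2^{-k}},\qquad
 N^{2^{1-k}}=\frac{nu}{2\lambda},\qquad
 \Phi_\rho=(2-2^{1-k})u .
\end{equation}
Since $4\leq2^k\leq\log n$, we have $n^{1-o(1)}\leq N\leq n^{4/3}$. The
hypothesis on $k$ then gives $\log u=\omega(\log(en/m))$. Hence
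\[
 u\to\infty,\qquad \lambda\geq\sqrt N\to\infty,\qquad
 \lambda\log(en/\lambda)=o(m).
\]

\emph{Upper bound.} Take the greedy tree of depth $k-1$, and join the remaining
terminals to it by their lightest edges. By Lemma~\ref{greedyweight}(a),(c), the
expected weight is at most
\[
 1+(1+o(1))(1-2^{1-k})u+m/\lambda=(1+o(1))\Phi_\rho .
\]
This tree has depth at most $k$ if $\rho=1$, and diameter at most $2k+1$ if
$\rho=2$.

\emph{The last level.} We claim that w.h.p.
\begin{equation}\label{last}
 \sum_{v\in U}w(v,A)\geq(1-\delta)\frac m{|A|}
 \qquad\text{for all $A$ with }\lambda/3\leq|A|\leq2\lambda .
\end{equation}
For $v\notin A$ the variable $|A|\,w(v,A)$ is $\Exp(1)$, so its minimum with a
large constant $K=K(\delta)$ has mean at least $1-\delta/2$. The vertices of
$U\setminus A$ give $(1-o(1))m$ independent such minima. By Hoeffding's
inequality, their sum is less than $(1-\delta)m$ with probability
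$e^{-\Omega(m)}$. There are only $(en/2\lambda)^{2\lambda}=e^{o(m)}$ sets $A$,
which proves the claim.

\emph{Lower bound.} Consider any tree containing $U$ with diameter at most
$2k+\rho-1$. Let $A$ be the set of its vertices within distance $k-1$ of its
centre, and put $x=|A|/\lambda$. By Proposition~\ref{telescope} with $j=k-1$,
and by \eqref{u}, w.h.p.\ for all such trees the edges inside $A$ weigh at least
\[
 \frac{x-2^{1-k}}{1+2\delta}\,u-C_\delta .
\]
The other edges weigh at least $\sum_{v\in U}w(v,A)$. We check that the total is
at least $(2-2^{1-k}-O(\delta))u-C_\delta$. If $x>2$, the edges inside $A$
suffice. If $x<1/3$, the other edges suffice, by \eqref{last} applied to a
superset of $A$ of size $\lceil\lambda/3\rceil$. Otherwise \eqref{last} adds
$(1-\delta)u/x$, and $x+1/x\geq2$.

Since $\delta$ is arbitrary, each of the three ratios in the theorem is w.h.p.\
at least $1-o(1)$. Each has mean at most $1+o(1)$, so each tends to $1$ in
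$L^1$.

If $k=1$, then $\lambda=\rho$ and $\Phi_\rho=m/\rho$. The upper bound is
unchanged. The lower bound is \eqref{last}, whose proof still applies, for a set
of $\rho$ vertices containing the centre.
\end{proof}

\subsection{Large depth}

When $W$ is small, the error in \eqref{rate} is too large. We therefore choose
the smallest class, and pay only for the part of the greedy tree that this class
needs.

\begin{lemma}\label{everyset}
With probability $1-O(n^{-10})$, for all $h\geq1$ every set $H$ of $h$ vertices
lies in a tree rooted at $r$ with depth at most $\log_2\log n+O(\log(en/h))$ and
weight $O(\frac hn\log(en/h))$, each edge of which weighs $O(n^{-1/2})$.
\end{lemma}

\begin{proof}
Fix $h$. Let $N=h/(12\log n)$ if $h\geq\sqrt n$, and $N=(50\log n)^2$ otherwise.
Let $S$ be the greedy tree with $\rho=1$ and with $j$ maximal subject to
$\lambda_j\leq n/6$. For large $n$ we have $j\geq j_0=\lceil\log_2\log n\rceil$.
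As $N^{2^{-i}}\leq e$ for $i\geq j_0$, we also have $\lambda_j\geq n/(12e)$.

Lemma~\ref{greedyweight}(b) fails with probability $O(n^{-13})$. By
Lemma~\ref{greedyweight}(c) and \eqref{tail}, every set $H$ of size $h$
satisfies
\[
 \sum_{v\in H}w(v,S)\leq\frac{30h\log(en/h)}{\lambda_j},
\]
except with probability $\binom nh2^h(en/h)^{-15h}\leq(en/h)^{-13h}\leq n^{-13}$.
The same bound for single vertices gives $w(v,S)=O(n^{-1}\log n)$ for all $v$.
Join $H$ to $S$ by its lightest edges, and keep only the paths from $H$ to $r$.
All these edges weigh $O(n^{-1/2})$, and it remains to bound $j$ and the weight
kept in $S$.

If $h\geq\sqrt n$, then $\lambda_{j_0}\geq h/(12e)$, so
$j-j_0\leq\log_2(2en/h)$. The first $j_0$ levels weigh $O(2^{j_0}N/n)=O(h/n)$ in
total, and each of the $h$ paths has at most $j-j_0$ further edges in $S$, each
of weight $O(1/n)$. If $h<\sqrt n$, then $j\leq\log_2n=O(\log(en/h))$, and each
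path weighs at most
$\frac{16}n\sum_{i=1}^jN^{2^{-i}}=O((\sqrt N+j)/n)=O(n^{-1}\log n)$ in $S$. A
union bound over $h$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deep} in probability, for exponential weights]
We begin with a standard first moment bound. By Cayley's formula, there are
$\binom{n-1}b(b+1)^{b-1}\leq(en)^b$ trees with $b$ edges that contain $r$. Each
weighs at most $x$ with probability at most $x^b/b!$. So
\begin{equation}\label{count}
 \Pr[\text{some $b$-edge tree containing $r$ weighs at most $x$}]
 \leq(e^2nx/b)^b .
\end{equation}
The hypothesis gives $b_0=\max(m-1,k)=\omega(\log n)$. Hence, with probability
$1-n^{-\omega(1)}$, every such tree with $b\geq b_0$ weighs at least
$b/(2e^2n)$. Assume this and the conclusion of Lemma~\ref{everyset}.

Let $T$ be a minimum Steiner tree, with $b$ edges. If $b\leq k$, then
$\Wr{k}=W$. Otherwise $b\geq b_0$, so $W=\Omega(b/n)$. Put
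$D=\lfloor(k-\log_2\log n)/2\rfloor=\omega(\log(en/m))$. The smallest class of
$T$ lies in a set $H$ of size $h=\lceil(b+1)/D\rceil$, and
$m/D\leq h\leq2b/D$. Thus $\log(en/h)\leq\log(en/m)+\log D=o(D)$. So $H$ lies in
a tree of depth at most $\log_2\log n+o(D)$ and weight $o(b/n)$. By
Lemma~\ref{classes},
\begin{equation}\label{ratio}
 \Wr{k}\leq(1+o(1))W\qquad\text{with probability }1-O(n^{-10}),
\end{equation}
where the $o(1)$ is deterministic. Now use \eqref{order}.
\end{proof}

\section{Other weight distributions}\label{other}

Now let $k\geq2$, and let the weights have any distribution with density $1$ at
$0$. We finish the proofs of Theorems~\ref{deep} and~\ref{shallow}.

\subsection{Lower bounds}

The distribution entered the lower bounds in three places. Lemma~\ref{profit}
needs only $(e^\delta-1)\Pr[w\leq x]\leq(\delta+\delta^2)x$ for $x\leq t$, and
this holds for large $n$ because Proposition~\ref{telescope} uses only
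$t\leq2n^{-1/4}$. In \eqref{last} it is enough that $|A|\,w(v,A)$ converges in
distribution to $\Exp(1)$, which it does as $|A|\geq\lambda/3\to\infty$. Finally,
$\Pr[w\leq x]\leq C'x$ for all $x\geq0$ and some constant $C'$. So $w$ dominates
a uniform variable on $[0,1/C']$, and \eqref{count} holds with $C'x$ in place of
$x$ on the right.

\subsection{Upper bounds}

By the quantile coupling, the weights can be written as $g(\xi_e)$, where the
$\xi_e$ are independent $\Exp(1)$ variables and $g(x)=x+o(x)$ as
$x\downarrow0$. Build the greedy trees from the $\xi_e$. The trees in
Lemma~\ref{everyset} use only edges with $\xi_e=O(n^{-1/2})$, so that lemma
holds for the new weights. The proof of \eqref{ratio} then applies as written.

For the tree built in the proof of Theorem~\ref{shallow},
Lemma~\ref{greedyweight}(b),(c) shows that with probability $1-n^{-\omega(1)}$
all edges but the root edge have
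$\xi_e\leq16\sqrt N/n+(\log n)^2/\lambda=o(1)$. On this event their total weight
changes by a factor $1+o(1)$. The root edge has a fixed distribution, so it is
negligible compared with $\Phi_\rho\to\infty$. This proves convergence in
probability in both theorems.

\subsection{Expectations}

Suppose that $\E w<\infty$. It remains to bound the contribution of the
exceptional events above, which have probability $O(n^{-10})$. Take two disjoint
pairs of vertices other than $r$. From each pair, join to $r$ the vertex with
the lighter edge to $r$. Join each remaining vertex to whichever of these two is
cheaper. Every edge weight in this spanning tree of depth $2$ is distributed as
the minimum of two independent weights $w,w'$, and $\min(w,w')^2\leq ww'$. Hence
all our constrained weights have $L^2$ norm at most $n\,\E w$.

By Cauchy--Schwarz, an exceptional event contributes $O(n^{-4})$ to their
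expectations. This is negligible compared with $\Phi_\rho$. It is also
negligible compared with $\E W$, which is $\Omega(1/n)$ because the tree has an
edge at $r$. This proves Theorem~\ref{shallow}, and the statement in
Theorem~\ref{deep} about ratios of expectations.

Lastly, $\Wr{k}/W=1$ unless the minimum Steiner tree has $b>k$ edges. For large
$n$ it then has a subtree with five edges containing $r$, so \eqref{count} gives
$\Pr[b>k,\ W\leq x]=O((nx)^5)$. Thus $\mathbf 1_{b>k}/W$ has $L^4$ norm $O(n)$.
By H\"older's inequality, the exceptional event in \eqref{ratio} contributes
$O(n\cdot n\cdot n^{-10/4})=o(1)$ to $\E[\Wr{k}/W]$. This completes the proof of
Theorem~\ref{deep}.

\section{Open problems}

Two questions from \cite{AFW} are not settled by these arguments. The first is
how fast the weight approaches $\zeta(3)$ above the threshold. Our bound
\eqref{rate} has the same order as theirs, and we have no lower bound to match
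it. The second is whether Steiner trees with $m=o(n)$ have a sharp cutoff.
Theorem~\ref{deep} lowers the upper end of the range where it could lie to
$\log_2\log n+\omega(\log(en/m))$, but does not locate it.

\begin{thebibliography}{99}

\bibitem{ABR}
L.~Addario-Berry, N.~Broutin, and B.~Reed.
Critical random graphs and the structure of a minimum spanning tree.
\emph{Random Structures Algorithms} 35 (2009), 323--347.

\bibitem{AFW}
O.~Angel, A.~D. Flaxman, and D.~B. Wilson.
A sharp threshold for minimum bounded-depth and bounded-diameter spanning trees
and Steiner trees in random networks.
\emph{Combinatorica} 32 (2012), 1--33. arXiv:0810.4908.

\bibitem{Baker}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM} 41 (1994), 153--180.

\bibitem{BGRS}
B.~Bollob\'as, D.~Gamarnik, O.~Riordan, and B.~Sudakov.
On the value of a random minimum weight Steiner tree.
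\emph{Combinatorica} 24 (2004), 187--207.

\bibitem{DG}
A.~Davidson and A.~Ganesh.
Maximal Steiner trees in the stochastic mean-field model of distance.
\emph{Combin. Probab. Comput.} (2017). arXiv:1507.04282.

\bibitem{Erlenkotter}
D.~Erlenkotter.
A dual-based procedure for uncapacitated facility location.
\emph{Oper. Res.} 26 (1978), 992--1009.

\bibitem{Frieze}
A.~M. Frieze.
On the value of a random minimum spanning tree problem.
\emph{Discrete Appl. Math.} 10 (1985), 47--56.

\bibitem{FT}
A.~Frieze and T.~Tkocz.
A randomly weighted minimum spanning tree with a random cost constraint.
arXiv:1905.01229.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}. W.~H. Freeman, 1979.

\bibitem{HM}
D.~S. Hochbaum and W.~Maass.
Approximation schemes for covering and packing problems in image processing and
VLSI. \emph{J. ACM} 32 (1985), 130--136.

\bibitem{Janson}
S.~Janson.
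One, two and three times $\log n/n$ for paths in a complete graph with random
weights. \emph{Combin. Probab. Comput.} 8 (1999), 347--361.

\bibitem{KP}
S.~Kutten and D.~Peleg.
Fast distributed construction of small $k$-dominating sets and applications.
\emph{J. Algorithms} 28 (1998), 40--66.

\end{thebibliography}

\end{document}
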